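\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}
\begin{document}

\begin{center}
{\Large\bf $C$-FIELD COSMOLOGY WITHOUT SYMMETRY:\\[2mm]
STABLE NONSINGULAR UNIVERSES\\[2mm] IN FOUR AND HIGHER DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $C$-field equations of Hoyle and Narlikar are solved globally in time on an arbitrary closed manifold of dimension $n\ge3$, with no assumption of symmetry. Let $H$ be the Hubble rate of the steady state. We prove that sufficiently slowly varying data whose expansion and shear obey $|\theta|/n+|\sigma|/\sqrt{n(n-1)}<H$ develop into a universe of positive density. It bounces, tends to the steady state, and is causally geodesically complete to the past and to the future. The bound is sharp, and when it is exceeded we find the lifetime of the solution. It follows that the bouncing models with Ricci flat extra dimensions are nonlinearly stable. The known five dimensional model with dimensional reduction lies exactly on the threshold, and is unstable and null incomplete. Reduction by any prescribed finite factor, however, occurs for an open set of complete solutions. With four or more extra dimensions these also pass from decelerated to accelerated expansion.

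KEY WORDS: $C$-field; Higher dimensions; Geodesic completeness; Nonlinear stability.
\end{abstract}

\section{INTRODUCTION}

The initial singularity of the standard cosmology has long prompted the search for models without a beginning. An early example was the steady state universe \cite{bg}. Hoyle and Narlikar (HN) gave it a dynamical basis in a scalar field $C$ of negative energy. They argued that this field smooths out irregularities and prevents singular collapse \cite{hn}. Both assertions concern irregular universes, so neither can be settled by homogeneous examples.

Chatterjee and Banerjee \cite{cb} took the theory to five dimensions and integrated it for a flat homogeneous metric with two scale factors. They found a bounce, a model with a shrinking fifth dimension, and a big bang model which first decelerates and then accelerates. Later work has added exact solutions of Bianchi, Kantowski--Sachs and plane symmetric type \cite{sc,adhav,yadav}. It does not tell us which of these behaviours survive a general perturbation.

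Theorems without symmetry are known in general relativity with a positive cosmological constant. They cover de Sitter space and related vacuum solutions \cite{fr86,fk}, and the expanding direction for scalar fields on any topology \cite{ring}. Closest to our problem are the future stability theorems for dust of Had\v zi\'c and Speck \cite{hs} and of Friedrich \cite{fr17}. These concern four dimensions and nonnegative density. A bouncing $C$-field universe has a negative effective dust density, and it must be followed through a contraction in which the shear grows. For other bounces, stability is usually examined in linear theory; see \cite{nil} for a recent example. We know of no nonlinear global result for the HN bounce in any dimension.

Our findings, for every spatial dimension $n\ge3$, are these.

\noindent
1.~ Slowly varying data, in the sense of (\ref{slow}) below, which satisfy
\begin{equation}\label{crit}
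\frac{|\theta|}{n}+\frac{|\sigma|}{\sqrt{n(n-1)}}<H,\qquad H^2=\frac{8\pi f}{n(n-1)},
\end{equation}
give a past and future complete universe with $0<\rho<f$. Here $f$ is the coupling constant of the $C$ field. An explicit formula approximates the solution uniformly for all time (Theorem 1). The topology is arbitrary, the shear need not be small, and the data need not be close to any one homogeneous model.

\noindent
2.~ The bound (\ref{crit}) is sharp. If it is exceeded somewhere, the solution ends or acquires negative density, at a time which we compute (Theorems 2 and 3).

\noindent
3.~ The bounce of \cite{cb} is stable against all small perturbations, including those which depend on the extra coordinate. The dimensionally reducing model of \cite{cb} is unstable and null incomplete.

\noindent
4.~ Completeness and dimensional reduction by any finite factor hold together on an open set of data. In eight or more spacetime dimensions the same solutions pass from deceleration to acceleration (Theorem 4).

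Section 2 recalls the HN theory, and section 3 gives the field equations and their exact integrals. Section 4 puts the general equations in hyperbolic form. Section 5 contains the global estimate, section 6 the singular solutions and section 7 the energy conditions. Dimensional reduction is treated in section 8, and section 9 is a discussion.

\section{HOYLE-NARLIKAR THEORY}

In the conventions of \cite{cb}, dust of density $\rho$ and unit velocity $v^\mu$ obeys
\begin{equation}\label{hn}
R_{\mu\nu}-\tfrac12g_{\mu\nu}R=-8\pi T_{\mu\nu},\qquad
T_{\mu\nu}=\rho v_\mu v_\nu-f\left(C_\mu C_\nu-\tfrac12g_{\mu\nu}C^\alpha C_\alpha\right),
\end{equation}
where $f>0$ and $C_\mu=\partial_\mu C$. The source equation is $fC^\mu{}_{;\mu}=(\rho v^\mu)_{;\mu}$. As in \cite{cb} we impose the creation condition everywhere. For unit particle mass it reads $C_\mu=v_\mu$, so the flow is geodesic and irrotational, and
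\begin{equation}\label{T}
T_{\mu\nu}=(\rho-f)v_\mu v_\nu+\tfrac12fg_{\mu\nu}.
\end{equation}
Formally this is dust of density $\rho-f$, of either sign, with a cosmological constant $4\pi f$. The reading of creation as a negative pressure goes back to McCrea \cite{mc}. The same equations describe mimetic matter with a constant potential \cite{cmv}.

\section{FIELD EQUATIONS AND THEIR INTEGRALS}

We use $t=C$ as time, with comoving coordinates on a closed connected manifold $\Sigma$ of dimension $n\ge3$:
\begin{equation}\label{metric}
ds^2=dt^2-h_{ij}(t,x)\,dx^idx^j .
\end{equation}
Units are chosen so that $H=1$. Put $K=\frac12h^{-1}\dot h$, $\theta=\tr K$, $\sigma=K-\frac\theta nI$, $|K|^2=\tr K^2$ and $r=\rho/f$. Let $\nabla$, $\Ric$ and $S$ be the connection, Ricci tensor and scalar curvature of $h$. The field equations are
\begin{align}
&\cH:=S+\theta^2-|K|^2-n(n-1)(2r-1)=0,\qquad J:=\dv K-\nabla\theta=0,\label{con}\\
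&M:=\dot K+\theta K+\Ric-nrI=0,\label{ev}\\
&\dot r=\theta(1-r).\label{r}
\end{align}
Eliminating $S$ from the trace of (\ref{ev}), and integrating (\ref{r}), we get
\begin{align}
\dot\theta&=-|K|^2+n(n-1)-n(n-2)r,\label{ray}\\
r-1&=(r_0-1)/V,\qquad V=(\det h/\det h_0)^{1/2}.\label{mass}
\end{align}
A subscript $0$ refers to $t=0$. By \emph{data} we mean a smooth pair $(h_0,K_0)$ with $J=0$. The equation $\cH=0$ then defines $r_0$. We attach to the data the functions
\begin{equation}
s=\frac{|\sigma_0|}{\sqrt{n(n-1)}},\qquad \lambda_\pm=\frac{\theta_0}{n}\pm s .
\end{equation}
Condition (\ref{crit}) says that $-1<\lambda_-\le\lambda_+<1$.

At each point of $\Sigma$ set
\[
\tau=\frac{nt}2,\qquad w_\pm=\cosh\tau+\lambda_\pm\sinh\tau,\qquad u_\pm=\frac{d\ln w_\pm}{d\tau},\qquad \hat V=w_+w_-,
\]
and define
\begin{equation}\label{model}
\hat K=\frac{u_++u_-}{2}\,I+\frac{\sigma_0}{\hat V},\qquad
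\hat r=\frac{1+u_+u_-}{2},\qquad
\hat h=h_0\exp\Big(2\int_0^t\hat K\,dt\Big).
\end{equation}
We have $\dot u_\pm=\frac n2(1-u_\pm^2)$ and $u_+-u_-=2s/\hat V$. Substitution shows that $(\hat K,\hat r)$ satisfies $\cH=0$ and (\ref{ev})--(\ref{mass}) with $S$ and $\Ric$ deleted, and that $\hat K(0)=K_0$. If $s>0$, the scale factor belonging to the eigenvalue $\sigma_i$ of $\sigma_0$ is
\begin{equation}\label{ai}
a_i=w_+^{p_i}\,w_-^{2/n-p_i},\qquad p_i=\frac1n+\frac{\sigma_i}{ns},\qquad \sum p_i=\sum p_i^2=1 .
\end{equation}
If $s=0$, all scale factors equal $w_+^{2/n}$.

Suppose that $h_0$ is Ricci flat and $K_0$ is parallel. Then $\hat h$ has the same connection as $h_0$, and (\ref{model}) is an exact solution. Apart from the dimension and the sign of $\rho-f$, this is the familiar Bianchi I integration for dust with a cosmological constant \cite{saun}. There are three possible futures.

\medskip\noindent
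{\bf Case I} $(\lambda_->-1)$. Both $w_\pm$ stay positive, every $a_i$ grows like $e^t$, and $\rho\to f$.

\medskip\noindent
{\bf Case II} $(\lambda_-<-1)$. The volume vanishes at a finite time.

\medskip\noindent
{\bf Case III} $(\lambda_-=-1)$. Here $w_-=e^{-\tau}$. If $s=0$, all $a_i=e^{-t}$. If $s>0$, then $a_i$ behaves like $e^{(np_i-1)t}$ and $\rho\to0$, so the directions with $p_i<1/n$ shrink for ever. A light ray in a shrinking direction has finite affine length $\int^\infty a_i\,dt$. For $s>0$ the Ricci curvature along it, proportional to $(\rho-f)/a_i^2$, diverges.

\medskip
Time reversal sends $\lambda_\pm$ to $-\lambda_\mp$ and gives the possible pasts. The family
\begin{equation}\label{cbsol}
R^2=R_0^2\cosh pt,\qquad A=\frac{a\cosh pt+b\sinh pt}{\sqrt{\cosh pt}}\qquad(a\neq0)
\end{equation}
of \cite{cb} has $n=4$, $\tau=pt$ and $\{\lambda_+,\lambda_-\}=\{0,b/a\}$. Its dimensionally reducing member $b=-a$ belongs to Case III. It is therefore singular, although its density is bounded.

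For general data, (\ref{model}) is the leading term of the formal long wavelength expansion \cite{sb}. We shall show that it stays accurate for all time.

\section{FIELD EQUATIONS WITHOUT SYMMETRY}

We need a hyperbolic form of (\ref{con})--(\ref{r}) which holds for every $n$ and for either sign of $\rho-f$. We adapt the parallel frame formulation that Fournodavlos and Smulevici gave for the four dimensional vacuum equations \cite{fs}. To it we add an auxiliary covector, in the spirit of the Z4 system \cite{z4}.

Let $D$ and $\bar R$ be the connection and curvature tensor of $h_0$. Solve $\dot E=-KE$ with $E(0)=I$. Then $E$ maps an $h_0$-orthonormal frame $\bar e_i$ to an $h$-orthonormal frame $e_i=E_{ia}\bar e_a$. We pull tensors back by $E$; that is, we regard their components in the frame $e_i$ as components of a tensor on $(\Sigma,h_0)$ in the frame $\bar e_i$. No global frame is needed. Repeated indices are summed, $\cD_i=E_{ia}D_a$, and $*$ denotes a linear combination of contractions with constant coefficients.

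Define a tensor $\gamma_{ijb}=-\gamma_{ibj}$ by
\[
(E^{-1}\nabla_{e_i}E-D_{e_i})\,\bar e_j=\gamma_{ijb}\,\bar e_b ,
\]
so that $\nabla_i=\cD_i+\gamma\,*$. With $\bar R_{lajb}=h_0(\bar R(\bar e_l,\bar e_a)\bar e_j,\bar e_b)$, the structure equations give
\begin{equation}\label{ric}
\Ric_{ij}=P_{ij}(E)+\cD_b\gamma_{ijb}-\cD_i\zeta_j+\gamma*\gamma,
\end{equation}
where $P_{ij}(E)=E_{bl}E_{ia}\bar R_{lajb}$ and $\zeta_j=\gamma_{bjb}$. In particular $S=P_{ll}-2\cD_b\zeta_b+\gamma*\gamma$. The variation of the Levi-Civita connection is
\begin{equation}\label{var}
h(\dot\nabla_{e_i}e_j,e_b)=\nabla_iK_{jb}+\nabla_jK_{ib}-\nabla_bK_{ij}.
\end{equation}
For a fixed vector $U$ we have $\partial_t(E^{-1}\nabla_UE)=E^{-1}(\dot\nabla_U-(\nabla_UK))E$. Hence (\ref{var}) is equivalent to equation (\ref{s2}) below.

Now introduce a covector $Y$, and replace (\ref{ev}) by
\begin{equation}\label{mod}
M_{ij}=\left(\tfrac12\cH-\dv Y\right)\delta_{ij}+\nabla_{(i}Y_{j)},\qquad \dot Y_j=2J_j .
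\end{equation}
In terms of $Z=\zeta+Y$ the complete system is
\begin{align}
\dot E_{ia}&=-K_{ij}E_{ja},\qquad \dot r=\theta(1-r),\label{s1}\\
\dot\gamma_{ijb}&=-K_{il}\gamma_{ljb}+\nabla_jK_{ib}-\nabla_bK_{ij},\label{s2}\\
\dot Z_j&=-K_{bl}\gamma_{ljb}+\nabla_bK_{bj}-\nabla_jK_{bb},\label{s3}\\
\dot K_{ij}&=-\cD_b\gamma_{(ij)b}+\cD_{(i}Z_{j)}-\delta_{ij}\cD_bZ_b\nonumber\\
&\qquad+\Psi_{ij}-P_{(ij)}+\tfrac12\delta_{ij}P_{ll}+\gamma*\gamma+\gamma*Z,\label{s4}
\end{align}
where
\[
\Psi(K,r)=-\theta K+nrI+\tfrac12\left[\theta^2-|K|^2-n(n-1)(2r-1)\right]I .
\]
Initially $E=I$, $\gamma=0$ and $Z=0$. In $K_{ij}\dot K_{ij}+\frac12\gamma_{ijb}\dot\gamma_{ijb}+Z_j\dot Z_j$, the terms containing derivatives add up to
\begin{equation}\label{sym}
\cD_b\left(-K_{ij}\gamma_{ijb}+K_{bj}Z_j-\theta Z_b\right).
\end{equation}
So the system is symmetric hyperbolic. By the standard theory \cite{taylor}, smooth data on a closed manifold have a unique smooth solution, which continues as long as its $C^1$ norm stays bounded.

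Every solution of the HN equations solves this system with $Y=0$. Conversely, take a solution of (\ref{s1})--(\ref{s4}). The matrix $E$ is invertible by (\ref{s1}). Define $h$ by declaring the $e_i$ orthonormal, so that $\frac12h^{-1}\dot h=K$, and define a metric connection $\nabla$ by means of $\gamma$. By (\ref{s2}) this connection obeys (\ref{var}), whose right side is symmetric in $i,j$. Its torsion is thus constant in time, and so vanishes. Hence $\nabla$ is the Levi-Civita connection, and (\ref{ric}) and (\ref{mod}) hold.

It remains to propagate the constraints. From (\ref{r}), the identity $\dv\Ric=\frac12\nabla S$ and the formula $\dot S=2\dv J-2K\cdot\Ric$ we find, in comoving coordinates,
\begin{align*}
\dot\cH&=2\dv J-2\theta\cH+2(\theta\tr M-K\cdot M),\\
\dot J&=-\theta J+\tfrac12\nabla\cH+\dv M-\nabla\tr M .
\end{align*}
Define $F$ by $(n-1)F=(2n-3)\dv Y-(n-2)\cH$. Since $n\ge3$, $\cH$ is a combination of $F$ and $\dv Y$. Inserting (\ref{mod}) gives
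\[
\dot Y\simeq0,\qquad \partial_t\nabla Y\simeq2\nabla J,\qquad \dot F\simeq2\dv J,\qquad 2\dot J\simeq\nabla^i\nabla_iY+(n-1)\nabla F,
\]
where $\simeq$ omits terms linear in $(Y,\nabla Y,F,J)$ with smooth coefficients. In the time derivative of
\[
\int_\Sigma\left(|Y|^2+|\nabla Y|^2+(n-1)F^2+4|J|^2\right)d\mathrm{vol}_h
\]
the displayed terms form a divergence. The integral vanishes at $t=0$, so by Gronwall's inequality it vanishes always. Thus $Y$, $J$, $\cH$ and $M$ are zero, and we have a solution of the HN equations. From now on $Z=\zeta$.

\section{DYNAMICAL BEHAVIOUR}

Fix $N=n+2$, $B\ge1$ and $0<\epsilon\le1$. We call the data \emph{$(B,\epsilon)$-slow} if, everywhere on $\Sigma$,
\begin{equation}\label{slow}
\begin{gathered}
|K_0|\le B,\qquad |D^jK_0|\le\epsilon\quad(1\le j\le N+2),\\
|D^j\bar R|\le B,\qquad |D^j\Ric(h_0)|\le\epsilon\quad(0\le j\le N).
\end{gathered}
\end{equation}
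Only the Ricci part of the curvature has to be small, so Calabi--Yau factors are allowed. There is no condition on the injectivity radius or the diameter. Extra circles may therefore be arbitrarily short, and $K_0$ may change by a large amount across $\Sigma$.

Assume (\ref{slow}), and assume $\lambda_-\ge-1+\delta$ on $\Sigma$, where $0<\delta\le1$. In this section $c$ and the constants implied by $O$ depend only on $n$, $B$ and $\delta$.

\medskip\noindent
{\bf (a) Bounds on the model.} Put $y=e^{-nt}\in(0,1]$ and
\[
\Pi=y\hat V=\tfrac14\left[1+\lambda_++(1-\lambda_+)y\right]\left[1+\lambda_-+(1-\lambda_-)y\right].
\]
This involves only $\lambda_++\lambda_-$ and $\lambda_+\lambda_-$, so it is a polynomial in $y$ and the entries of $K_0$. Also $\Pi\ge\delta^2/4$, and
\[
\hat K-I=\frac{y\,(\sigma_0-\partial_y\Pi\;I)}{\Pi},\qquad \hat r-1=\frac{y\,(\lambda_+\lambda_--1)}{2\Pi}.
\]
These expressions and their derivatives with respect to $K_0$ are $O(e^{-nt})$. Let $\hat E=\exp(-\int_0^t\hat K\,dt)$. It follows that $e^t\hat E$, its inverse and its derivatives with respect to $K_0$ are bounded. The chain rule gives, for $1\le j\le N+2$,
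\begin{equation}\label{mb}
\begin{aligned}
|\hat K-I|+|\hat r-1|&\le ce^{-nt},& |\hat E|&\le ce^{-t},\\
|D^j\hat K|+|D^j\hat r|&\le c\epsilon e^{-nt},\qquad& |D^j\hat E|&\le c\epsilon e^{-t}.
\end{aligned}
\end{equation}
Although $\bar R$ need not be small, $P(\hat E)$ is. Indeed the contracted Ricci identity for the tensor $\hat E$ reads
\[
\hat E_{bl}\bar R_{lajb}=\Ric(h_0)_{ab}\hat E_{jb}-(D_lD_a-D_aD_l)\hat E_{jl}.
\]
Therefore
\begin{equation}\label{Pb}
|D^jP(\hat E)|\le c\epsilon e^{-2t}\qquad(0\le j\le N).
\end{equation}

\medskip\noindent
{\bf (b) Equations for the error.} Put
\[
\xi=E-\hat E,\quad k=K-\hat K,\quad \vartheta=\tr k,\quad m=r-\hat r,\quad W=(\xi,\gamma,Z,k,\vartheta,m).
\]
The linearisation of $\Psi$ at $(I,1)$ is $-nk+(n-2)(\vartheta-nm)I$. It does not damp the trace of $k$. For this reason we carry $\vartheta$ as a separate component and evolve it by (\ref{ray}), which contains no spatial derivatives. Subtracting the equations of the model gives
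\begin{align*}
\dot\xi+\xi&=-(\hat K-I+k)\xi-k\hat E,\\
\dot\gamma_{ijb}+\gamma_{ijb}&=\cD_jk_{ib}-\cD_bk_{ij}+(\hat K-I+k)*\gamma+(\hat E+\xi)*D\hat K,\\
\dot Z_j+Z_j&=\cD_bk_{bj}-\cD_jk_{bb}+(\hat K-I+k)*\gamma+(\hat E+\xi)*D\hat K,\\
\dot k_{ij}+nk_{ij}&=(n-2)(\vartheta-nm)\delta_{ij}-\cD_b\gamma_{(ij)b}+\cD_{(i}Z_{j)}-\delta_{ij}\cD_bZ_b\\
&\quad+(\hat K-I)*k+k*k+\gamma*\gamma+\gamma*Z\\
&\quad+\bar R*\hat E*\xi+\bar R*\xi*\xi-P_{(ij)}(\hat E)+\tfrac12\delta_{ij}P_{ll}(\hat E),\\
\dot\vartheta+2\vartheta&=-n(n-2)m-2(\hat K-I)\cdot k-|k|^2,\\
\dot m+nm&=-(\tr\hat K-n+\vartheta)m+(1-\hat r)\vartheta .
\end{align*}
This system has the form
\begin{equation}\label{W}
\dot W+\mathcal LW=\mathcal A^b\cD_bW+\mathcal BW+\mathcal Q(W,W)+\mathcal F,
\end{equation}
where $\mathcal A^b$ and $\mathcal L$ have constant coefficients and
\[
\mathcal LW=\big(\xi,\ \gamma,\ Z,\ nk-(n-2)(\vartheta-nm)I,\ 2\vartheta+n(n-2)m,\ nm\big).
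\]
By (\ref{slow})--(\ref{Pb}), for $j\le N$,
\begin{equation}\label{coef}
|D^j\mathcal B|\le ce^{-t},\quad |D^j\mathcal Q|\le c,\quad |D^j\mathcal F|\le c\epsilon e^{-2t},\quad |D^jW(0)|\le c\epsilon .
\end{equation}
For the last bound, note that the only nonzero component of $W(0)$ is $m=S_0/(2n(n-1))$.

We use the inner product defined by
\[
|W|^2=|\xi|^2+\tfrac12|\gamma|^2+|Z|^2+|k|^2+(n-1)\vartheta^2+n^6m^2 .
\]
By (\ref{sym}) the $\mathcal A^b$ are symmetric for it. Since $\tr k=\vartheta$,
\begin{equation}\label{damp}
\langle\mathcal LW,W\rangle-|W|^2=(n-1)|k|^2+\vartheta^2+n^2(n-2)\vartheta m+(n-1)n^6m^2\ge0 .
\end{equation}
The same inequality holds for each $D^jW$.

\medskip\noindent
{\bf (c) A norm independent of the size of $\Sigma$.} Distances, balls $\mathbb B(z,\varrho)$ and volumes now refer to $h_0$. Define
\[
\mathcal E_z=\frac1{\mathrm{vol}\,\mathbb B(z,1)}\int_\Sigma e^{-n\,\mathrm{dist}(z,\cdot)}\sum_{j\le N}|D^jW|^2,\qquad \|W\|^2=\sup_{z\in\Sigma}\mathcal E_z .
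\]
Since $\Ric(h_0)\ge-(n-1)$, the Bishop--Gromov inequality gives
\[
\mathrm{vol}\,\mathbb B(z,\varrho)\le ce^{(n-1)\varrho}\,\mathrm{vol}\,\mathbb B(z,1).
\]
So the normalised weight in $\mathcal E_z$ has integral at most $c$.

The same Ricci bound implies a local Sobolev inequality, by Buser's Poincar\'e inequality \cite{buser} and \cite[Theorem 5.1]{hk}. Let $\phi$ be a Lipschitz function, let $\varrho\le1$, and let $1\le p<q\le\infty$ with $1/p-1/q<1/n$. Then
\[
\|\phi\|_{L^q(\mathbb B(z,\varrho))}\le c(n,p,q)\left(\|\phi\|_{L^p(\mathbb B(z,5\varrho))}+\|D\phi\|_{L^p(\mathbb B(z,5\varrho))}\right),
\]
where each ball carries its normalised measure. Let $\nu=\lfloor N/2\rfloor$, which exceeds $n/2$. Apply the inequality $\nu$ times to norms of tensors, using $|D|U||\le|DU|$ and changing $1/p$ by $1/(2\nu)$ at each step. This gives
\begin{equation}\label{sob}
\sup_\Sigma|D^jW|\le c\|W\|\qquad\text{for } j\le N-\nu=\lfloor(N+1)/2\rfloor .
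\end{equation}

\medskip\noindent
{\bf (d) The energy estimate.} Apply $D^j$ to (\ref{W}) for $j\le N$, pair with $D^jW$, and integrate against the weight. The term of highest order is
\[
2\langle D^jW,\mathcal A^b\cD_bD^jW\rangle=E_{ba}D_a\langle D^jW,\mathcal A^bD^jW\rangle .
\]
The logarithmic gradient of the weight is at most $n$. After an integration by parts this term therefore contributes at most
\[
c\sup(|E|+|DE|)\,\mathcal E_z\le c(e^{-t}+\|W\|)\,\mathcal E_z .
\]
The commutator $[D^j,\cD_b]W$ consists of terms $D^lE*D^{j+1-l}W$ with $1\le l\le j$, and terms $E*D^l\bar R*D^{j-1-l}W$ with $l<j$. Write $E=\hat E+\xi$. The terms containing $\hat E$ are linear in $W$, with coefficients $O(e^{-t})$. The remaining terms, and those coming from $\mathcal Q$, contain two derivatives of $W$, each of order at most $N$ and of total order at most $N+1$. The one of lower order is bounded by (\ref{sob}). Together with (\ref{coef}) and (\ref{damp}) this yields
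\[
\dot{\mathcal E}_z+2\mathcal E_z\le c\,(e^{-t}+\|W\|)\,\|W\|^2+c\epsilon e^{-2t}\|W\| .
\]
The function $X=e^{2t}\|W\|^2$ is continuous, and $X(0)\le c\epsilon^2$. Multiply the inequality by $e^{2t}$, integrate, and take the supremum over $z$. As long as $X\le1$ we obtain
\[
X(t)\le c\epsilon^2+c\int_0^te^{-t'}X(t')\,dt' .
\]
Gronwall's inequality gives $X\le c\epsilon^2$, with $c$ independent of $t$. For small $\epsilon$, therefore, $X$ never reaches $1$. By (\ref{sob}),
\begin{equation}\label{err}
|W|+|DW|\le c\epsilon e^{-t}.
\end{equation}
The $C^1$ norm of the solution is thus bounded, and the solution exists for all $t\ge0$.

\medskip\noindent
{\bf (e) Decay, completeness and density.} Since $|\hat E^{-1}|\le ce^t$, (\ref{err}) shows that $h$ and $\hat h$ agree up to a factor $1+O(\epsilon)$. The same is true of $V$ and $\hat V$, so (\ref{mass}) gives $m=O(\epsilon e^{-nt})$. By (\ref{ric}), (\ref{Pb}) and (\ref{err}), $\Ric=O(\epsilon e^{-2t})$. Equation (\ref{ev}) now gives
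\[
\dot k+nk+\vartheta I=O(\epsilon e^{-2t}).
\]
The damping rates here are $n$ and $2n$. Both exceed $2$, so $k=O(\epsilon e^{-2t})$.

Consider a future directed causal geodesic. Let $t'>0$ be the derivative of $t$ with respect to the affine parameter, and let $U$ be the spatial part of the tangent. Then $|U|\le t'$ and $t''=-K(U,U)$. Hence $d\ln t'/dt\le|K-I|$, which is bounded by an integrable function of $t$. So $t'$ is bounded. On a finite affine interval the tangent vector then stays in a compact set, and the geodesic can be continued.

Finally suppose that also $\lambda_+\le1-\delta$. By time reversal all of the above applies to $t\le0$ as well. For $t\ge0$ both $u_\pm$ lie in $[-1+\delta,1)$, and for $t\le0$ both lie in $(-1,1-\delta]$. Hence $\hat r\ge\delta/2$ always, and $r\ge\delta/4$ for small $\epsilon$. Also $\hat r(0)\le1-\delta/2$, so $r_0<1$. By (\ref{mass}), $r<1$ at all times. We have proved our main result.

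\begin{theorem}
Let $n\ge3$, $B\ge1$ and $0<\delta\le1$. There are $\epsilon_0>0$ and $c$, depending only on $n,B,\delta$, such that the following holds for $(B,\epsilon)$-slow data with $\epsilon\le\epsilon_0$ on any closed $n$-manifold.

{\rm(i)} If $\lambda_-\ge-1+\delta$ everywhere, the solution exists for all $t\ge0$ and is future causally geodesically complete. It obeys
\begin{equation}\label{main}
\begin{gathered}
(1-c\epsilon)\hat h\le h\le(1+c\epsilon)\hat h,\\
|K-\hat K|+|\Ric|\le c\epsilon e^{-2|t|},\qquad |\rho/f-\hat r|\le c\epsilon e^{-n|t|},
\end{gathered}
\end{equation}
with $\hat h,\hat K,\hat r$ given by {\rm(\ref{model})}. In particular it tends to the steady state $K=I$, $\rho=f$.

{\rm(ii)} If $|\theta_0|/n+s\le1-\delta$ everywhere, the solution exists and obeys {\rm(\ref{main})} for all real $t$. It is causally geodesically complete in both directions, and $\delta f/4\le\rho<f$ throughout.
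\end{theorem}

Data which are $C^{n+4}$ close to those of an exact solution of section 3 are slow. So every such solution which obeys (\ref{crit}) is nonlinearly stable in both time directions. This includes (\ref{cbsol}) for $|b|<|a|$, on a torus of any size. By part (i), the big bang models of \cite{cb} with $a,b\ge0$ are stable to the future.

\section{SINGULAR SOLUTIONS}

Suppose now that the data are $(B,\epsilon)$-slow and that $\min_\Sigma\lambda_-\le-1-\delta$. Define $T_*$ and $\tau_*=nT_*/2$ by
\begin{equation}
\coth\tau_*=-\min_\Sigma\lambda_- .
\end{equation}
The time $T_*$ lies between positive bounds which depend only on $n,B,\delta$. Let $\eta>0$ be small. On $[0,T_*-\eta]$ we have
\[
w_\pm\ge\frac{\sinh(\tau_*-\tau)}{\sinh\tau_*}
\]
at every point, so $\hat V$ is bounded below there. Hence (\ref{mb}) and (\ref{Pb}) hold on this interval, with constants depending also on $\eta$. Steps (b)--(d) use nothing else about the model. For small $\epsilon$ the solution therefore exists up to $T_*-\eta$ and obeys (\ref{err}).

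Follow the flow line from a point where $\lambda_-$ is least. On it $u_-=-\coth(\tau_*-\tau)$ and $u_+\le\max(1,\lambda_+)\le B$. At $t=T_*-\eta$ this gives $\tr\hat K\le nB/2-1/\eta$. Taking first $\eta$ and then $\epsilon$ small, we have at that time
\[
\theta\le-\frac1{2\eta},\qquad \theta^2\ge2n^2(n-1).
\]
As long as $\rho\ge0$ on the line, (\ref{ray}) gives
\[
\dot\theta\le-\frac{\theta^2}n+n(n-1)\le-\frac{\theta^2}{2n}.
\]
So $\theta$ diverges within a further time $4n\eta$.

This is not a failure of the coordinates. Suppose that, in some solution of the equations of section 2 with these data, all flow lines from $\Sigma$ extend to proper time $T$. Pulling back by the flow of $v^\mu$ then gives a smooth solution of the form (\ref{metric}) on $[0,T]\times\Sigma$. By the uniqueness shown in section 4 it agrees with ours. After renaming $\eta$ we have the following.

\begin{theorem}
Given $n,B,\delta$ and $\eta>0$, there is $\epsilon_1>0$ with this property. For $(B,\epsilon_1)$-slow data with $\min\lambda_-\le-1-\delta$, the solution exists for $0\le t\le T_*-\eta$. In every development of the data, by proper time $T_*+\eta$ either some flow line, which is a timelike geodesic, has ended, or the density has become negative.
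\end{theorem}

Slow data are plentiful. If $(h_0,K_0)$ is any solution of the constraint $J=0$, which is linear in the mixed tensor $K_0$, then so is $(L^2h_0,K_0)$. This stretching leaves $\lambda_\pm$ unchanged. It multiplies $|D^j\bar R|$ by $L^{-j-2}$ and $|D^jK_0|$ by $L^{-j}$. Theorems 1 and 2, with time reversal, thus give a sharp criterion.

\begin{theorem}
Let $(h_0,K_0)$ be arbitrary data on a closed manifold of dimension $n\ge3$, and put $\chi=\max_\Sigma(|\theta_0|/n+s)$. If $\chi<1$, then for all large $L$ the data $(L^2h_0,K_0)$ have a causally geodesically complete development with $\rho>0$. If $\chi>1$, then for all large $L$ they have no causally geodesically complete development with $\rho\ge0$.
\end{theorem}

The choice $K_0=0$ shows that every closed manifold carries stable nonsingular $C$-field universes.

Some hypothesis like (\ref{slow}) is necessary. Take $K_0=0$ on a round sphere so small that $r_0>(n-1)/(n-2)$. Then (\ref{crit}) holds. But by (\ref{r}) and (\ref{ray}), $\theta$ becomes negative, $r$ increases, and $\dot\theta\le-\theta^2/n$. The universe collapses in finite time.

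\section{ENERGY CONDITIONS}

For a null vector $l^\mu$, (\ref{T}) gives $T_{\mu\nu}l^\mu l^\nu=(\rho-f)(v_\mu l^\mu)^2$. The null energy condition for the total source is thus $\rho\ge f$. By (\ref{mass}) it holds either along the whole of a flow line or nowhere on it. In the solutions of Theorem 1(ii) the matter has positive density, while the total source violates the condition everywhere, by an amount $f-\rho=O(e^{-n|t|})$. For complete nonstatic Bianchi I metrics some violation is known to be unavoidable \cite{zz}.

For slow data, a definite excess of density at a single point already rules out completeness. Suppose that $\rho_0\ge(1+\delta)f$ at some point. For small $\epsilon$ the equation $\cH=0$ gives $\lambda_+\lambda_-\ge1+\delta$ there. Then either $\lambda_-\le-\sqrt{1+\delta}$ or $\lambda_+\ge\sqrt{1+\delta}$. Theorem 2 applies to the future or to the past, so there is no complete development with $\rho\ge0$.

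\section{A STABLE FORM OF DIMENSIONAL REDUCTION}

Among the exact solutions, only those of Case III have a dimension which shrinks for ever. An arbitrarily small change of $\lambda_-$ moves such a solution into Case I or Case II. By Theorems 1 and 2, the new fate is then shared by a whole neighbourhood of inhomogeneous data. This kind of reduction is therefore unstable. A stable substitute exists just inside the threshold.

Let $n=3+d$ with $d\ge1$. Let $\Sigma$ be the product of a flat $3$-torus and any closed Ricci flat $d$-manifold, with scale factors $R$ and $A$ equal to $1$ at $t=0$. In (\ref{ai}) take
\[
p_R=\frac1n\Big(1+\sqrt{d(n-1)/3}\Big),\qquad p_A=\frac1n\Big(1-\sqrt{3(n-1)/d}\Big)<0,
\]
with $\lambda_+=\frac12$ and $\lambda_-=-1+\delta$, where $0<\delta<\frac12$. These data obey (\ref{crit}). Put $\mu=np_R/2-1$, which is nonnegative. For $t\ge0$,
\[
\frac{\dot R}R=u_++\mu(u_+-u_-)\ge\frac12,\qquad
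\frac{\dot A}A=\frac{np_A}2\,u_++\Big(1-\frac{np_A}2\Big)u_- .
\]
So ordinary space always expands, while $A$ decreases at least until the time $t_1$ at which $u_-=0$. At that time $w_-^2=1-\lambda_-^2\le2\delta$ and $w_+\ge1$. Moreover $A/R=(w_-/w_+)^{p_R-p_A}$ is always decreasing. Hence
\begin{equation}\label{red}
A(t_1)\le(2\delta)^{1/n},\qquad A/R\le(2\delta)^{1/n}\quad\text{for all }t\ge t_1 .
\end{equation}

Next we compute
\[
\frac{\ddot R}R=\frac n2\left[(1+\mu)(1-u_+^2)-\mu(1-u_-^2)\right]+\left[(1+\mu)u_+-\mu u_-\right]^2 .
\]
This tends to $1$ as $t\to\infty$. Let $t_2$ be the time at which $u_-=2(1+\mu)/(n+2\mu)$. As $\delta\to0$ we have $t_2\to\infty$ and $u_+(t_2)\to1$, so
\begin{equation}\label{dec}
\frac{\ddot R}R(t_2)\longrightarrow\frac n{n+2\mu}\Big(1-\frac{(n-4)\mu}2\Big).
\end{equation}
For $d\ge4$ we have $(n-4)\mu\ge\frac32(\sqrt8-1)>2$, and the limit is negative. In ten spacetime dimensions, for instance, $\mu=3/2$ and the limit is $-33/16$.

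Now fix a small $\delta$ and perturb the data in any way. By (\ref{main}) and the bounds of section 5(a), comoving lengths change by a factor close to $1$, uniformly in time. By (\ref{main}) and (\ref{ev}), $K$ and $\dot K$ also change little. The contraction and the sign of the acceleration therefore persist, and we obtain our last result.

\begin{theorem}
For every $Q>1$ there is a nonempty $C^{n+4}$-open set of data on this $\Sigma$ whose developments have positive density and are causally geodesically complete in both directions. In each of them, comoving lengths along the extra factor shrink by more than a factor $Q$ while those along the $3$-torus grow. The ratio of the former to the latter then stays below $1/Q$ of its initial value for ever. If $d\ge4$, the set can be chosen so that the expansion along the $3$-torus has a decelerating period, followed eventually by permanent acceleration.
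\end{theorem}

\section{DISCUSSION}

For slowly varying universes, the expectations of Hoyle and Narlikar hold within a precise range. The steady state is reached when $\lambda_->-1$, and the singularity is avoided altogether when (\ref{crit}) holds. The criterion has the same form in every dimension and on every closed manifold. Singular $C$-field solutions are thus no peculiarity of five dimensions. The exact solutions of \cite{cb} fall into place as points inside, on and outside the threshold.

Our results have limits. We have not computed $\epsilon_0$, and we do not decide the fate of inhomogeneous data exactly on the threshold. The creation condition is imposed at all times, so we do not treat a switch to a mode in which matter is conserved. Finally, the extra dimensions in Theorem 4 eventually expand again at the steady state rate, and what remains small is their size relative to ordinary space. By Theorem 1, holding their absolute size fixed calls for data outside its range or for additional fields.

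\end{document}
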